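\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\def\L{\mathcal{L}}\def\M{\mathcal{M}}\def\O{\mathcal{O}}
\def\G{\mathcal{G}}\def\I{\mathcal{I}}\def\J{\mathcal{J}}\def\P{\mathcal{P}}
\def\NN{\mathbb{N}}\def\ZZ{\mathbb{Z}}\def\QQ{\mathbb{Q}}\def\GG{\mathbb{G}}
\def\bfB{\mathbf{B}}\def\bfU{\mathbf{U}}\def\la{\lambda}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\title{Reductive monoids over Bruhat--Tits group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study flat families of irreducible affine monoids in which a reductive unit group degenerates to a Bruhat--Tits group scheme. For the group scheme attached to two hyperspecial vertices, and its analogue over a general base, every split reductive monoid extends uniquely, with normal Cohen--Macaulay fibers. This extends the classification theorem of Chi and Jacques to non-reductive unit groups. At Iwahori level the corresponding statement is false: in types $D_n$ ($n\ge6$), $E_7$ and $E_8$ we construct reductive monoids over $\mathbb{C}((\varpi))$ that have no such extension of finite type.
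\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background and motivations}
Normal reductive monoids over an algebraically closed field were classified by Renner, Vinberg and Rittatore \cite{Renner,Vinberg,Rittatore}. Chi and Jacques \cite{CJ} proved that the answer is the same over every connected scheme, provided that the unit group is a split reductive group scheme $G$. The monoids then correspond to the \emph{weight monoids} $\L=K\cap X^+$, where $X^+$ is the set of dominant weights and $K$ is a full-dimensional rational polyhedral cone stable under the Weyl group.

Over a discrete valuation ring, a reductive group scheme means hyperspecial level. Other level structures are described by the group schemes of Bruhat and Tits, whose special fibers are not reductive. The matrix monoid extends over every parahoric group scheme of $\mathrm{GL}_n$, as the multiplicative monoid of a hereditary order. This example suggests the following definition.

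\begin{defi}
Let $\G$ be a smooth affine group scheme with connected fibers over a scheme $S$. A \emph{$\G$-monoid} is an affine, flat, finitely presented monoid scheme $\M$ over $S$ with integral geometric fibers, together with an isomorphism $\G\cong\M^\times$. We call it \emph{normal} if its geometric fibers are normal.
\end{defi}
\noindent This paper is concerned with the question:
\[\textit{Does the classification survive when the unit group degenerates?}\]
A $\G$-monoid over a discrete valuation ring $O$ with generic fiber $M$ must have coordinate ring $O[\G]\cap F[M]$, where $F=\mathrm{Frac}(O)$. So the issue is whether this intersection is finitely generated, and whether its special fiber is normal. For reductive $\G$ both properties can be read off from the highest weight vectors. That method is not available here, and the answer turns out to depend on $\G$.

\subsection{Results and strategies}
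Let $G$ be a pinned split reductive group with simple roots $(\alpha_i)_{i\in I}$ and open cell $\Omega=U\times T\times U^-$.

\subsubsection{The classification theorem}
Let $D=(D_i)_{i\in I}$ be effective Cartier divisors on $S$, with local equations $t_i$, and let $S^\circ$ be their complement. For $a=\sum a_i\alpha_i$ put $t^a=\prod t_i^{a_i}$. Let $c_t$ be the endomorphism of $U^-$ that multiplies the root group $U_{-\alpha}$ by $t^\alpha$. Define $\G_D$ as the relative spectrum of the algebra of those functions on $G\times S^\circ$ whose pull-back along
\begin{equation}\label{eq:chart}
(u,s,u^-)\longmapsto u\,s\,c_t(u^-)
\end{equation}
extends to $\Omega\times S$. It is a smooth affine group scheme with connected fibers, and \eqref{eq:chart} is an open cell in it (Theorem \ref{theo:existence}).

Over a discrete valuation ring these properties identify $\G_D$ with the Bruhat--Tits group scheme of two hyperspecial vertices $x,y$ with $\alpha_i(y-x)=\mathrm{val}(t_i)$, see \cite[1.2.13--14, 4.6]{BT}. Every pair of hyperspecial vertices occurs, up to conjugation by the adjoint group. Examples are the two-step parahorics of $\mathrm{GL}_n$ and the Siegel congruence subgroups $\Gamma_0(p^m)$ of $\mathrm{GSp}_{2g}$.

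\begin{theo}[Theorem \ref{theo:existence} and Theorem \ref{theo:classification}]\label{theo:A}
Let $S$ be nonempty, connected and locally noetherian, and let $D$ be arbitrary. Then normal $\G_D$-monoids over $S$ are classified by the weight monoids in $X^+$. The monoid $\M_D(\L)$ attached to $\L$ restricts over $S^\circ$ to the reductive monoid $\M(\L)$. Its fibers are Cohen--Macaulay, and its coordinate algebra is locally free on a rescaled part of the dual canonical basis.
\end{theo}

The case $D=0$ is \cite[Theorem 1.3]{CJ}, which we use. There is no condition on the characteristic or on the singularities of $S$ and $D$. In particular the Vinberg monoid extends over $\Gamma_0(p^m)$. Orbit closures extend to flat families with reduced fibers (Corollary \ref{cor:orbits}).

For the proof, we show that the canonical basis is adapted to both lattices in the intersection above. We then show that its leading terms on $\Omega$ are the lattice points of a polyhedral cone.

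\subsubsection{Iwahori level}
Let $k$ be algebraically closed of characteristic $0$, and put $O=k[[\varpi]]$, $F=k((\varpi))$.

\begin{theo}[Proposition \ref{prop:D4} and Theorem \ref{theo:iwahori}]\label{theo:B}
Let $G$ be a split adjoint group over $F$. Assume that either
\begin{itemize}
\item $G$ has type $D_n$ with $n\ge6$, $E_7$ or $E_8$, and $\G$ is an Iwahori group scheme; or
\item $G$ has type $D_4$, and $\G$ is the parahoric group scheme of a non-special vertex.
\end{itemize}
Then there is a normal reductive monoid over $F$ with unit group $G\times\GG_m$ that is not the generic fiber of any $(\G\times\GG_m)$-monoid, normal or not.
\end{theo}

The source of the failure is triality. The three $8$-dimensional characters of $\mathrm{Spin}_8$ have incomparable highest weights, so the monoid can impose any toric conditions on the projective plane that they span. They agree to third order at the identity, so the group scheme imposes vanishing conditions at the point $(1:1:1)$. This brings in the blow-up of an arbitrary projective toric surface at a general point.

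These two theorems do not decide the question for every Bruhat--Tits group scheme. We leave open the Iwahori case in the remaining types of rank at least two, including type $A$. We also leave it open for the Vinberg monoid itself, and in positive residue characteristic.

\subsection{Related work}
The closest work is \cite{CJ}, whose construction rests on Lusztig's integral form of $\ZZ[G]$ \cite{LusztigZ}. The group schemes $\G_D$ are not new: in universal form they are the stabilizers of the canonical section of the Vinberg monoid, as in \cite[Appendix D]{DG}. Relations between Bruhat--Tits group schemes and wonderful embeddings are studied in \cite{Solis,BP,Li}. Toric degeneration through the dual canonical basis is due to Caldero \cite{Caldero}, and was extended to spherical varieties by Alexeev and Brion \cite{AB}. There a reductive group acts, which is not the case on our special fibers. Theorem \ref{theo:B} relies on the symbolic Rees algebras of Goto, Nishida and Watanabe \cite{GNW}. The idea of locating their example inside a natural ring comes from Castravet and Tevelev \cite{CT}.

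\subsection{Organization of the article}
The monoids $\M_D(\L)$ are constructed in \S\ref{sec:construction}, and \S\ref{sec:classification} shows that there are no others. Theorem \ref{theo:B} is proved in \S\ref{sec:iwahori}, which uses only Lemma \ref{lem:intersection} from the earlier sections.

\subsection{Notations and conventions}
We write $X=X^*(T)$, $W$ for the Weyl group, $Q^+=\sum\NN\alpha_i$, and $N$ for the number of positive roots. For $a,a'\in X$, $a\le a'$ means $a'-a\in Q^+$. A map between sets of lattice points of rational polyhedral cones is \emph{piecewise linear} if its domain is covered by finitely many rational polyhedral cones on each of which it is linear. Such maps are closed under composition and commute with multiplication by positive integers.

\section{Monoid schemes: constructions}\label{sec:construction}
We first record two properties of the canonical basis. We then construct the monoids over the universal base $R=\ZZ[t_i;i\in I]$.

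\subsection{The canonical basis on the open cell}
Let $\dot\bfU$ be the integral modified quantum group of $G$ at $v=1$. Let $\bfB$ be the canonical basis of its positive part, with degree map $b\mapsto|b|\in Q^+$. By \cite[23.2, 25.2.1]{Lusztig}, $\dot\bfU$ has the two $\ZZ$-bases
\[m(b,\mu,b')=b^+1_\mu b'^-,\qquad \beta(b,\mu,b')=b\,\diamondsuit_{\mu+|b'|}\,b'\qquad(b,b'\in\bfB,\ \mu\in X).\]
The second is the canonical basis $\dot\bfB=\bigsqcup_{\la\in X^+}\dot\bfB[\la]$, partitioned as in \cite[29.1]{Lusztig}. The dual elements $\beta^*$ form a basis of $\ZZ[G]$ \cite{LusztigZ}. For a weight monoid $\L$, those with $\beta\in\dot\bfB[\la]$, $\la\in\L$, form a basis of the sub-bialgebra $\ZZ[\M(\L)]$ \cite[\S2.2.2]{CJ}.

\begin{lem}\label{lem:triangular}
The difference $\beta(b,\mu,b')-m(b,\mu,b')$ is a linear combination of elements $m(b_1,\mu+\gamma,b_1')$ with $0\ne\gamma\in Q^+$, $|b_1|=|b|-\gamma$ and $|b_1'|=|b'|-\gamma$.
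\end{lem}
\begin{proof}
This is the multigraded form of \cite[25.2.1]{Lusztig}. We argue before specializing $v$. Let $P$ be the $\ZZ[v^{\pm1}]$-span of $m(b,\mu,b')$ and the listed elements. Put $\zeta=\mu+|b'|$. For $\nu$ very dominant, let $\xi\otimes\eta\in{}^\omega\Lambda_\nu\otimes\Lambda_{\nu+\zeta}$ be the tensor product of the lowest and the highest weight vectors. By the formula for the coproduct, $b_1^+b_1'^-(\xi\otimes\eta)$ equals $b_1^+\xi\otimes b_1'^-\eta$ plus terms in which both degrees drop by the same nonzero element of $Q^+$.

Hence $P(\xi\otimes\eta)$ is spanned by the corresponding pure tensors. The generators of $P$ are bar-invariant, so the bar involution preserves this span and is unitriangular on it. By \cite[24.2.1, 24.3.3]{Lusztig} the span contains the canonical element $\beta(b,\mu,b')(\xi\otimes\eta)$. Finally, any given finitely generated submodule of $\dot\bfU1_\zeta$ acts injectively on $\xi\otimes\eta$ for large $\nu$.
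\end{proof}

Fix a reduced word for the longest element of $W$. Let $b_c\in\bfB$ be the element with Lusztig datum $c\in\NN^N$. At $v=1$ the PBW basis is dual to the monomials $x^c$ in a system of root coordinates on $U$. The dual canonical basis is unitriangular with respect to the dual PBW basis \cite[\S4]{Kimura}:
\begin{equation}\label{eq:PBW}
b_c^*\in x^c+\sum_{d<c}\ZZ x^d\qquad\text{for the lexicographic order.}
\end{equation}
The same holds on $U^-$, with coordinates $y$.

Put $E=X\times\NN^N\times\NN^N$. For $e=(\mu,c,c')\in E$, set
\[\beta_e=\beta(b_c,\mu,b_{c'}),\qquad a(e)=|b_{c'}|,\]
and define $\la(e)\in X^+$ by $\beta_e\in\dot\bfB[\la(e)]$.

\begin{lem}\label{lem:PL}
The map $\la\colon E\to X^+$ is piecewise linear.
\end{lem}
\begin{proof}
For $\nu$ large, $\beta(b,\mu,b')$ maps to an element of the basis of the based module ${}^\omega\Lambda_\nu\otimes\Lambda_{\nu+\zeta}$. By \cite[27.2, 29.1.1]{Lusztig}, $\la(e)$ is the highest weight of the component of the crystal containing this element. Along a reduced word for the longest element, the operator $\tilde e_{i_1}^{\max}\cdots\tilde e_{i_N}^{\max}$ takes every element of a component to its highest weight element \cite[\S1]{Littelmann}. The weight $\mu+|b|$ is linear in $e$. So it suffices to show that each $\tilde e_i^{\max}$ is piecewise linear on $E$.

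Changing the reduced word changes Lusztig data by a piecewise linear bijection \cite[Theorem 5.2]{BZ}. We may therefore assume that the word starts with $i$. Then $\varepsilon_i(b_c)=c_1$, and the $i$-th crystal operators change only $c_1$. Put $p=c_1$, $q=c_1'$ and $n=\langle\alpha_i^\vee,\mu+|b|\rangle$. For large $\nu$ the tensor product rule is that of the crystal $B(\infty)\otimes T_\zeta\otimes B(-\infty)$ of \cite[\S3]{Kashiwara}. It gives $\varepsilon_i=\max(q,p-n)$, and $\tilde e_i^{\max}$ acts by
\[(p,q)\longmapsto\bigl(p+\max(0,p-q-n),\,0\bigr),\]
fixing $\zeta$ and the other coordinates of $c$ and $c'$. This is piecewise linear.
\end{proof}

\subsection{Construction of the monoid schemes}
Put $R'=R[t_i^{-1};i\in I]$, and let $\phi\colon R'[G]\to R'[\Omega]$ be the pull-back along \eqref{eq:chart}. Define
\[f_e=t^{-a(e)}\beta_e^*,\qquad \Gamma(\L)=\{e\in E\mid\la(e)\in\L\},\qquad A(\L)=\bigoplus_{e\in\Gamma(\L)}Rf_e.\]
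Choose a total order on the group $X$ for which the simple roots are positive, and order $E$ lexicographically. This order is compatible with addition. The monomials $x^c\cdot\mu\cdot y^{c'}$ on $\Omega$ are indexed by $E$, and the \emph{leading exponent} of a nonzero function is the largest index occurring in it.

\begin{lem}\label{lem:leading}
We have $\phi(f_e)\in R[\Omega]$, with leading exponent $e$ and leading coefficient $1$. Moreover
\begin{equation}\label{eq:A}
A(\L)=\{f\in R'[\M(\L)]\mid\phi(f)\in R[\Omega]\}.
\end{equation}
\end{lem}
\begin{proof}
For $f\in\ZZ[G]$ we have
\[\phi(f)(u,s,u^-)=\sum_{b,\mu,b'}\langle f,m(b,\mu,b')\rangle\,t^{|b'|}\,b^*(u)\,\mu(s)\,b'^*(u^-).\]
We invert and transpose Lemma \ref{lem:triangular}. It shows that $\phi(f_e)$ is $b_c^*\cdot\mu\cdot b_{c'}^*$ plus integer multiples of terms $t^\gamma\, b_1^*\cdot(\mu-\gamma)\cdot b_1'^*$ with $0\neq\gamma\in Q^+$. With \eqref{eq:PBW} this gives the first claim, and the inclusion $\subset$ in \eqref{eq:A}.

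Conversely let $f=\sum r_ef_e$ with $r_e\in R'$, and suppose that $e$ is the largest index with $r_e\notin R$. The coefficient of index $e$ in $\phi(f)$ is congruent to $r_e$ modulo $R$, so $\phi(f)\notin R[\Omega]$.
\end{proof}

Thus $A(\L)$ is an $R$-algebra. After any base change the $\phi(f_e)$ keep their distinct leading exponents. So $\phi$ remains injective, and the set of leading exponents of $A(\L)$ remains $\Gamma(\L)$. The proof also shows that \eqref{eq:A} holds over any $R$-algebra in which the $t_i$ are non-zero-divisors.

\begin{prop}\label{prop:fg}
The $R$-algebra $A(\L)$ is finitely generated. For every field $\kappa$ over $R$, the ring $A(\L)\otimes_R\kappa$ is a normal Cohen--Macaulay domain.
\end{prop}
\begin{proof}
Write $\L=K\cap X^+$. Since $A(\L)$ is an algebra, $\Gamma(\L)$ is closed under addition. By Lemma \ref{lem:PL} it is the set of lattice points in a finite union of rational polyhedral cones. Gordan's lemma, applied to each of them, shows that $\Gamma(\L)$ is a finitely generated monoid. It is also saturated in $X\times\ZZ^{2N}$.

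Suppose first that $G=G_1\times\GG_m$ and that $K$ is the cone over a polytope placed in degree $1$. Then $A(\L)$ is $\NN$-graded, and $\Gamma(\L)$ has finitely many elements in each degree. Let $e_1,\dots,e_r$ generate $\Gamma(\L)$. If $e=\sum n_je_j$, then $f_e-\prod f_{e_j}^{n_j}$ is a combination of elements $f_{e'}$ of the same degree with $e'<e$. By induction the $f_{e_j}$ generate $A(\L)$.

Now choose a basis of $X$ consisting of positive elements. Multiplying the elements of degree $n$ by the $n$-th power of a fixed monomial, we embed $A(\L)\otimes\kappa$ in a polynomial ring on which our order is a term order. Its initial algebra is isomorphic to $\kappa[\Gamma(\L)]$. A subalgebra of a polynomial ring whose initial algebra is finitely generated and normal is itself normal and Cohen--Macaulay \cite[Corollary 2.3]{CHV}.

In general, let $\Pi$ be a $W$-stable rational polytope with $0$ in its interior. Let $\L^+$ be the weight monoid for $G\times\GG_m$ given by the cone over $K\cap\Pi$. If $z$ is the coordinate on $\GG_m$, then $A(\L^+)[z^{-1}]=A(\L)[z^{\pm1}]$. So all the assertions pass from $\L^+$ to $\L$.
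\end{proof}

\begin{theo}\label{theo:existence}
The scheme $\G=\Spec A(X^+)$ is a smooth affine group scheme over $R$ with connected fibers, and \eqref{eq:chart} extends to an open embedding $\Omega_R\hookrightarrow\G$. For every weight monoid $\L$, the scheme $\Spec A(\L)$ is a normal $\G$-monoid with Cohen--Macaulay fibers.
\end{theo}
\begin{proof}
Let $\dot\bfU_{\le a}$ be the span of the $m(b,\mu,b')$ with $|b'|\le a$. By Lemma \ref{lem:triangular} it is also spanned by the $\beta_e$ with $a(e)\le a$. Moving negative generators past positive ones does not raise their degree \cite[23.1.3]{Lusztig}. Hence $\dot\bfU_{\le a}\dot\bfU_{\le a'}\subset\dot\bfU_{\le a+a'}$, and the antipode preserves $\dot\bfU_{\le a}$.

Dually, $\beta_{e_1}^*\otimes\beta_{e_2}^*$ occurs in the coproduct of $\beta_e^*$ only if $a(e)\le a(e_1)+a(e_2)$. If $e\in\Gamma(\L)$, then $e_1,e_2\in\Gamma(\L)$ as well. So $A(\L)$ is stable under the coproduct, and in the same way $A(X^+)$ is stable under the antipode. The counit $f\mapsto\phi(f)(1,1,1)$ has values in $R$. Thus $\Spec A(\L)$ is a monoid scheme and $\G$ is a group scheme. By Proposition \ref{prop:fg} both are flat and finitely presented, with integral normal Cohen--Macaulay geometric fibers. In particular $\G$ is smooth.

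The open cell of $G$ is the non-vanishing locus of a function $\delta$ that restricts to a character of $T$ on $\Omega$. Since $\phi(\delta)$ is a unit of $R[\Omega]$, \eqref{eq:A} shows that $\phi$ identifies $A(X^+)[\delta^{-1}]$ with $R[\Omega]$.

Finally, averaging over $W$ gives a character $\chi$ of $G$ in the interior of $K$. For any $\la\in X^+$ we have $\la+n\chi\in\L$ when $n$ is large, so $\ZZ[\M(\L)][\chi^{-1}]=\ZZ[G]$. By \eqref{eq:A}, $A(\L)[\chi^{-1}]=A(X^+)$. The function $\chi$ is multiplicative, hence invertible on every unit. So the unit group is exactly $\G$.
\end{proof}

For $(S,D)$ as in the introduction, put $a\cdot D=\sum a_iD_i$ and
\[\M_D(\L)=\Spec_S\Bigl(\bigoplus_{e\in\Gamma(\L)}\O_S\bigl(a(e)\cdot D\bigr)\,\beta_e^*\Bigr).\]
Local equations for the $D_i$ identify this with a base change of $\Spec A(\L)$. By \eqref{eq:A}, $\M_D(X^+)=\G_D$. Hence $\M_D(\L)$ is a normal $\G_D$-monoid.

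\subsection{Orbit closures}
By \cite[Theorem 1.6]{CJ}, the orbit closures in $\M(\L)$ are indexed by the downward closed prime ideals $\J\subset\L$. The ideal of such a closure is spanned by the $\beta_e^*$ with $\la(e)\in\J$.

\begin{cor}\label{cor:orbits}
The schematic closure in $\M_D(\L)$ of an orbit closure of $\M(\L)_{S^\circ}$ attached to $\J$ is flat over $S$, with reduced geometric fibers.
\end{cor}
\begin{proof}
Locally on $S$ its ideal is spanned by the $f_e$ with $\la(e)\in\J$, so the quotient is free. In a fiber, a nonzero class is represented by a combination $f$ of the remaining $f_e$. Let $e$ be the leading exponent of $f$. Then $f^n$ has leading exponent $ne$, and $\la(ne)=n\la(e)\notin\J$ because $\J$ is prime. So $f^n$ is not in the ideal.
\end{proof}
These fibers can be reducible. On the Iwahori order of $2\times2$ matrices, the determinant reduces to the product of the two diagonal entries.

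\section{Monoid schemes: classification}\label{sec:classification}
Uniqueness follows from the reductive case and the next observation.

\begin{lem}\label{lem:intersection}
Let $j\colon S^\circ\to S$ be the complement of an effective Cartier divisor, and let $\M$ be a $\G$-monoid. Then $\O_S[\M]=\O_S[\G]\cap j_*\O_{S^\circ}[\M]$.
\end{lem}
\begin{proof}
By \cite[Lemma 2.1]{CJ}, which needs only that the unit group is flat, $\O_S[\M]\to\O_S[\G]$ is injective with flat cokernel. A local equation of the divisor therefore acts injectively on the cokernel.
\end{proof}

\begin{theo}\label{theo:classification}
Let $S$ be nonempty, connected and locally noetherian. Every normal $\G_D$-monoid is isomorphic to $\M_D(\L)$ for a unique weight monoid $\L$. There is a morphism $\M_D(\L)\to\M_D(\L')$ extending the identity of $\G_D$ if and only if $\L'\subset\L$.
\end{theo}
\begin{proof}
Let $\M$ be a normal $\G_D$-monoid, and let $Z$ be an irreducible component of $S$ with its reduced structure. The $D_i$ restrict to Cartier divisors on $Z$, and $Z\cap S^\circ$ is connected. Over $Z\cap S^\circ$ we have $\M=\M(\L_Z)$ for some $\L_Z$, by \cite[Theorem 1.3]{CJ}. Lemma \ref{lem:intersection} then gives $\M_Z=\M_D(\L_Z)_Z$.

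For $s\in Z$, the coordinate ring of $\M_s$ is thus spanned by the part of the basis $(f_e)$ indexed by $\Gamma(\L_Z)$. It therefore determines $\L_Z$. As $S$ is connected and locally noetherian, $\L=\L_Z$ is independent of $Z$. Applying \cite[Theorem 1.3]{CJ} to each connected component of $S^\circ$, reduced or not, we obtain $\M_{S^\circ}=\M(\L)_{S^\circ}$. Lemma \ref{lem:intersection} gives $\M=\M_D(\L)$. The last assertion follows by comparing bases.
\end{proof}

\section{A study of Iwahori level}\label{sec:iwahori}
Here $k$ is algebraically closed of characteristic $0$, $O=k[[\varpi]]$ and $F=k((\varpi))$. We first treat a parahoric of type $D_4$, and then find it inside the Iwahori group schemes of larger groups.

Let $G$ be split, simple and adjoint. Let $\Pi\subset X_\QQ$ be a $W$-stable rational polytope with $0$ in its interior. The cone over $\Pi$ defines a normal reductive monoid $M(\Pi)$ with unit group $G\times\GG_m$, and
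\[F[M(\Pi)]=\bigoplus_{\ell\ge0}\ \bigoplus_{\la\in X^+\cap\ell\Pi}F[G]_\la\,z^\ell,\]
where $F[G]_\la$ is the space of matrix coefficients of the irreducible module $V_\la$. For a smooth affine $O$-model $\G$ of $G$ with connected fibers, put
\[A(\G,\Pi)=F[M(\Pi)]\cap O[\G][z].\]
By Lemma \ref{lem:intersection}, Theorem \ref{theo:B} follows once we find $\Pi$ for which this $O$-algebra is not finitely generated. Note that $f\in F[G]$ lies in $O[\G]$ exactly when it has no pole along the special fiber.

\subsection{The non-special vertex in type $D_4$}
We will use the following example. In characteristic $0$, the symbolic Rees algebra of the monomial curve $(t^{25},t^{29},t^{72})$ is not finitely generated (\cite{GNW}, see also \cite[\S4]{CT}). Let $\Delta$ be the lattice triangle of an ample line bundle on $\mathbb{P}(25,29,72)$. Let $C_{\ell,r}$ be the space of Laurent polynomials supported in $\ell\Delta$ that vanish to order at least $r$ at the identity of the torus. Then
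\begin{equation}\label{eq:GNW}
C=\bigoplus_{\ell\in\NN,\ r\in2\NN}C_{\ell,r}\quad\text{is not finitely generated.}
\end{equation}
Indeed, the symbolic Rees algebra is a domain that is integral over its Veronese subalgebra $C$, and the extension of fraction fields is finite. If $C$ were finitely generated, the symbolic Rees algebra would be a finite $C$-module.

\begin{prop}\label{prop:D4}
Let $G=\mathrm{PSO}_8$, and let $\P$ be the parahoric group scheme at $x=(\frac12,\frac12,0,0)$. There is a polytope $\Pi$ for which $A(\P,\Pi)$ is not finitely generated.
\end{prop}
\begin{proof}
\emph{Step 1: reduction to a ring of invariants.}
Let $\theta$ be conjugation by $(2x)(-1)$, and let $H\subset G_k$ be the identity component of its fixed group, the image of $\mathrm{SO}_4\times\mathrm{SO}_4$. Write $\ord$ for the order of vanishing along $H$. Put $O'=k[[\tau]]$ with $\tau^2=\varpi$.

Conjugate by the element $(2x)(\tau)^{\pm1}$ that moves $x$ to the origin. The root groups of $\P_{O'}$ become $O'$ for the roots of $H$, and $\tau O'$ for the others. So $\P_{O'}$ is the dilatation of $G_{O'}$ along $H$. The order of $\sum f_i\tau^i$, $f_i\in k[G]$, along its special fiber is $\min(i+\ord f_i)$. Consequently
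\[A(\P,\Pi)\otimes_Ok\cong\gr k[M(\Pi)],\]
the graded ring being taken with respect to $\ord$.

Put $B=k[G]^{H\times H}$, and let $B_{\ell,m}$ be the space of $f\in B$ with $fz^\ell\in k[M(\Pi)]$ and $\ord f\ge m$. Suppose that $A(\P,\Pi)$ is finitely generated. As $H\times H$ is linearly reductive, $\bigoplus B_{\ell,m}/B_{\ell,m+1}$ is then finitely generated. For fixed $\ell$ the filtration is finite. So lifts of homogeneous generators, together with $1\in B_{0,-1}$, generate
\[\mathcal{B}=\bigoplus_{\ell\in\NN,\ m\in\ZZ}B_{\ell,m}.\]
We will choose $\Pi$ so that $\mathcal{B}$ is not finitely generated.

\emph{Step 2: the ring $B$.}
The involution $\theta$ is split, that is, it acts by $-1$ on a Cartan subalgebra $\mathfrak a$. Let $P$ be the weight lattice of $\mathrm{Spin}_8$. We use the following standard facts on the symmetric space $G/H=\mathrm{Spin}_8/\mathrm{Spin}_8^\theta$ \cite{Vust,Richardson}. The map $f\mapsto f(\exp(\xi/2))$, $\xi\in\mathfrak a$, identifies $B$ with $k[P]^W$. The space $k[G]_\nu^{H\times H}$ is zero unless $\nu=2\la$ with $\la\in P$ dominant. In that case it is spanned by a function $e^\la+(\text{lower terms})$.

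The $H$-conjugates of $\mathfrak a$ are dense in the $(-1)$-eigenspace of $\theta$, which is transversal to $H$. So $\ord$ becomes the order of vanishing at $\xi=0$.

The ring $k[P]^W$ is freely generated by the three $8$-dimensional characters $\chi_1,\chi_2,\chi_3$ and the adjoint character $\chi_0$. Put $q=\sum\xi_i^2$, $p_4=\sum\xi_i^4$ and $\pi=\xi_1\xi_2\xi_3\xi_4$. Modulo terms of order $6$,
\[\chi_1\equiv8+q+\tfrac1{12}p_4,\qquad
\chi_2,\chi_3\equiv8+q+\tfrac1{16}q^2-\tfrac1{24}p_4\pm\tfrac12\pi,\qquad
\chi_0\equiv28+6q+\tfrac12q^2.\]
Set $x_i=\chi_i-8$ for $i=1,2,3$, and $h=4\bigl(\chi_0-28-2(x_1+x_2+x_3)\bigr)$, so that $h\equiv q^2$. The four generators
\[x_1,\qquad x_2-x_1,\qquad x_3-x_1,\qquad h-x_1^2\]
of $B$ have orders at least $2,4,4,6$. Their Jacobian in $\xi$ is a nonzero multiple of the Weyl denominator \cite[\S8]{Steinberg}, which has order $12=1+3+3+5$. Hence their Taylor terms of degrees $2,4,4,6$ are algebraically independent. So the order of a polynomial in these four generators is the least order of its monomials.

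Grade $B$ by $\deg x_i=1$ and $\deg h=2$. The four generators are homogeneous. For a monomial of degree $n=a+b+c+2d$ we have
\begin{equation}\label{eq:ord}
\ord\bigl(x_1^a(x_2-x_1)^b(x_3-x_1)^c(h-x_1^2)^d\bigr)=3n+b+c-a.
\end{equation}

\emph{Step 3: the polytope.}
Choose an even integer $n_0>0$ large enough to place $\Delta$ in the simplex $\{\sigma\in\QQ_{\ge0}^3\mid\sigma_1+\sigma_2+\sigma_3=n_0\}$. Then $C_{\ell,r}$ is the space of forms of degree $\ell n_0$ in $x_1,x_2,x_3$ that are supported in $\ell\Delta$ and have multiplicity at least $r$ at $(1:1:1)$. In its plane, $\Delta$ is defined by inequalities $\delta_j\cdot\sigma\le c_j$ for $j=1,2,3$. After adding multiples of $(1,1,1)$ we may assume $\delta_j\in\NN^3$.

Let $s$ be an integer larger than the coordinate sum of each $\delta_j$. Define coweights $\eta_j$ by their values on the highest weights of $(\chi_1,\chi_2,\chi_3;\chi_0)$, and numbers $n_j$, by
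\[\eta_0=(1,1,1;2),\qquad \eta_j=s\eta_0+(\delta_j;0),\qquad n_j=sn_0+c_j\qquad(j=1,2,3).\]
A coweight $(d_1,d_2,d_3;d_0)$ is dominant when $2d_i\ge d_0$ for $i=1,2,3$ and $2d_0\ge d_1+d_2+d_3$. All four $\eta_j$ satisfy this. Put
\[\Pi=\{\nu\mid\langle w\nu,\eta_j\rangle\le2n_j\text{ for all }w\in W,\ 0\le j\le3\}.\]

Let $\deg_j(f)$ be the maximum of $\eta_j$ on the support of $f\in k[P]^W$. By Step 2, $fz^\ell\in k[M(\Pi)]$ if and only if $\deg_jf\le\ell n_j$ for all $j$. Monomials in the $\chi_i$ have distinct highest weights, so $\deg_j$ is the weighted degree in $(\chi_1,\chi_2,\chi_3;\chi_0)$ with weights $\eta_j$. Since $d_0\ge d_i\ge0$, it is also the weighted degree in $(x_1,x_2,x_3;h)$ with these weights. In particular $\deg_0=\deg$.

\emph{Step 4: a surjection onto $C$.}
Consider the subalgebra
\[\mathcal B'=\bigoplus_{\ell\in\NN,\ r\in2\NN}B_{\ell,\,3\ell n_0+r}.\]
Its degrees are the points of a sublattice lying in a rational polyhedral cone. By Gordan's lemma it is finitely generated if $\mathcal B$ is. In view of \eqref{eq:GNW}, it remains to construct a surjection of algebras $\rho\colon\mathcal B'\to C$.

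Put $n=\ell n_0$. For $f\in B_{\ell,3n+r}$, let $\rho(f)$ be its homogeneous component of degree $n$, evaluated at $h=0$. As $\deg f\le n$, this is multiplicative. The bounds on $\deg_j$ show that $\rho(f)$ is supported in $\ell\Delta$. By \eqref{eq:ord}, the monomials of degree $n$ in $f$ satisfy $b+c\ge r$. So $\rho(f)\in C_{\ell,r}$.

Conversely let $0\ne g\in C_{\ell,r}$. Then $n-r=2p$ with $p\in\NN$, and
\[g=\sum_{i=0}^{2p}g_i(x_2-x_1,x_3-x_1)\,x_1^{2p-i},\]
where $g_i$ is homogeneous of degree $r+i$. Let $\partial=\partial_{x_1}+\partial_{x_2}+\partial_{x_3}$. It kills $x_2-x_1$, $x_3-x_1$ and $h$. In characteristic $0$ there is a polynomial $Q$ with $Q(0)=1$ and
\[Q(h\partial^2)\,x_1^{2p}=(x_1^2-h)^p.\]
Put $f=Q(h\partial^2)g$. It is homogeneous of degree $n$ and equals $g$ at $h=0$. The $x$-exponent of each monomial of $f$ is bounded coordinatewise by an exponent of $g$. Since $\delta_j\in\NN^3$, this gives $\deg_jf\le sn+\ell c_j=\ell n_j$.

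Finally, $Q(h\partial^2)x_1^{2p-i}$ is a scalar multiple of $\partial^i(x_1^2-h)^p$. This is a combination of terms $x_1^a(x_1^2-h)^d$ with $a\le i$. Hence $b+c-a\ge r$ for every monomial of $f$, and $\ord f\ge3n+r$ by \eqref{eq:ord}. Thus $f\in B_{\ell,3n+r}$ and $\rho(f)=g$.
\end{proof}

\subsection{Passage to Iwahori group schemes}
Let $\P$ be the parahoric group scheme of $G$ at a point $x$ of the apartment of $T$. Let $\I\to\P$ be an Iwahori group scheme containing $T$. Let $\gamma\ne0$ be a cocharacter of $T$ whose centralizer $L$ has simple adjoint group $\bar L$. Let $\bar\P$ be the parahoric group scheme of $\bar L$ at the image of $x$.

By \cite[Proposition 2.1.8]{CGP}, $\gamma$ defines an open cell $\mathcal U^-\times\mathcal Z\times\mathcal U\subset\P$. Here $\mathcal Z$ is the parahoric group scheme of $L$ at $x$, and it maps onto $\bar\P$. We write $l$ and $\bar l$ for the projections of the cell to $\mathcal Z$ and $\bar\P$.

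\begin{lem}\label{lem:face}
Let $\dot w\in\P(O)$ normalize $T$. Assume that $g\mapsto\bar l(g\dot w)$ is defined on a nonempty open subset of $\I_k$ and maps it dominantly to $\bar\P_k$. If $A(\bar\P,\bar\Pi)$ is not finitely generated for some $\bar\Pi$, then $A(\I,\Pi)$ is not finitely generated for some $\Pi$.
\end{lem}
\begin{proof}
Choose the positive roots so that $\gamma$ is dominant. Let $\psi\in X$ correspond to a large multiple of $\gamma$ under a $W$-invariant inner product. It is a character of $L$. Let $\Pi$ be the convex hull of $W(\psi+\bar\Pi)$. For $w$ outside the Weyl group of $L$ we have $\langle\gamma,w\psi\rangle<\langle\gamma,\psi\rangle$. As $\psi$ is large, the face of $\Pi$ on which $\gamma$ is maximal is $\psi+\bar\Pi$.

Let $A'\subset F[M(\Pi)]$ be spanned by the functions $fz^\ell$ that have weight $\ell\langle\gamma,\psi\rangle$ under both left and right translation by $\gamma$. Such $f$ are the matrix coefficients between the top $\gamma$-weight spaces of the modules $V_{\ell\psi+\la}$, with $\la\in\ell\bar\Pi$ dominant for $\bar L$. These spaces are the irreducible $L$-modules of the same highest weights. So the rule
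\[f(u^-mu)=\psi(m)^\ell f_0(\bar m)\qquad(m\in L)\]
defines an isomorphism $fz^\ell\mapsto f_0z^\ell$ from $A'$ onto $F[M(\bar\Pi)]$.

Put $f^w(g)=f(g\dot w)$. On an open subscheme of $\I$ that meets the special fiber,
\[f^w(g)=\psi(l(g\dot w))^\ell\,f_0(\bar l(g\dot w)).\]
The first factor is a unit, since $\psi$ extends to a character of $\mathcal Z$. By the dominance assumption, the order of $f^w$ along $\I_k$ equals the order of $f_0$ along $\bar\P_k$. Therefore
\[A(\bar\P,\bar\Pi)\cong (A')^w\cap A(\I,\Pi).\]
The right side is the degree zero part of a $\ZZ^2$-grading of $A(\I,\Pi)$, defined by left and right translations by $T\times\GG_m$. It is finitely generated whenever $A(\I,\Pi)$ is.
\end{proof}

\begin{theo}\label{theo:iwahori}
Let $G$ be adjoint of type $D_n$ with $n\ge6$, $E_7$ or $E_8$, and let $\I$ be an Iwahori group scheme of $G$. Then $A(\I,\Pi)$ is not finitely generated for some $\Pi$.
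\end{theo}
\begin{proof}
All Iwahori group schemes are conjugate, so we are free to choose $\I$. First let $G=\mathrm{PSO}_{12}$. Take
\[x=(\tfrac12,\tfrac12,\tfrac12,0,0,0),\qquad\gamma=(2,0,0,1,0,0).\]
Then $\bar\P$ is the group scheme of Proposition \ref{prop:D4}. The reductive quotient of $\P_k$ is isogenous to $\mathrm{SL}_4\times\mathrm{SL}_4$, and in each factor $\gamma$ defines the upper parabolic subgroup with blocks $(2,2)$. Let $\I$ correspond to the upper triangular Borel subgroups. Let $\dot w$ lift the block matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ in each factor.

The image of $\I_k$ in $\P_k$ is the full preimage of this Borel subgroup. It contains the unipotent radical of $\P_k$, which is the product of its intersections with $\mathcal U^-_k$, $\mathcal Z_k$ and $\mathcal U_k$. So the hypothesis of Lemma \ref{lem:face} can be checked in $\mathrm{SL}_4$. Let $a,d$ be invertible upper triangular $2\times2$ matrices and let $b$ be invertible. Then
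\[\begin{pmatrix}a&b\\0&d\end{pmatrix}\begin{pmatrix}0&1\\1&0\end{pmatrix}
=\begin{pmatrix}1&0\\db^{-1}&1\end{pmatrix}
\begin{pmatrix}b&0\\0&-db^{-1}a\end{pmatrix}
\begin{pmatrix}1&b^{-1}a\\0&1\end{pmatrix}.\]
Fix $b$ not upper triangular, and let $a,d$ vary subject to $\det(ad)=1$. By the Bruhat decomposition, $-db^{-1}a$ runs through a dense set of matrices of determinant $\det(b)^{-1}$. So the map to the Levi subgroup is dominant. Lemma \ref{lem:face} and Proposition \ref{prop:D4} settle type $D_6$.

Each of the remaining groups has a proper Levi subgroup of type $D_6$. Apply Lemma \ref{lem:face} to it with $\P=\I$ and $\dot w=1$. Then $\bar\P$ is an Iwahori group scheme of $\mathrm{PSO}_{12}$, and $\bar l$ is surjective. This proves the theorem, and with it Theorem \ref{theo:B}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} V. Alexeev, M. Brion, \emph{Toric degenerations of spherical varieties}, Selecta Math. 10 (2004).
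\bibitem{BP} V. Balaji, Y. Pandey, \emph{On a ``wonderful'' Bruhat--Tits group scheme}, arXiv:2101.09212.
\bibitem{BZ} A. Berenstein, A. Zelevinsky, \emph{Tensor product multiplicities, canonical bases and totally positive varieties}, Invent. Math. 143 (2001).
\bibitem{BT} F. Bruhat, J. Tits, \emph{Groupes r\'eductifs sur un corps local II}, Publ. Math. IH\'ES 60 (1984).
\bibitem{Caldero} P. Caldero, \emph{Toric degenerations of Schubert varieties}, Transform. Groups 7 (2002).
\bibitem{CT} A.-M. Castravet, J. Tevelev, \emph{$\overline{M}_{0,n}$ is not a Mori dream space}, Duke Math. J. 164 (2015).
\bibitem{CJ} J. Chi, S. Jacques, \emph{Reductive monoids over general base}, arXiv:2607.00322.
\bibitem{CHV} A. Conca, J. Herzog, G. Valla, \emph{Sagbi bases with applications to blow-up algebras}, J. Reine Angew. Math. 474 (1996).
\bibitem{CGP} B. Conrad, O. Gabber, G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.
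\bibitem{DG} V. Drinfeld, D. Gaitsgory, \emph{Geometric constant term functor(s)}, Selecta Math. 22 (2016).
\bibitem{GNW} S. Goto, K. Nishida, K. Watanabe, \emph{Non-Cohen--Macaulay symbolic blow-ups for space monomial curves and counterexamples to Cowsik's question}, Proc. Amer. Math. Soc. 120 (1994).
\bibitem{Kashiwara} M. Kashiwara, \emph{Crystal bases of modified quantized enveloping algebra}, Duke Math. J. 73 (1994).
\bibitem{Kimura} Y. Kimura, \emph{Quantum unipotent subgroup and dual canonical basis}, Kyoto J. Math. 52 (2012).
\bibitem{Li} S. Li, \emph{Wonderful embedding for group schemes in the Bruhat--Tits theory}, preprint, 2025.
\bibitem{Littelmann} P. Littelmann, \emph{Cones, crystals, and patterns}, Transform. Groups 3 (1998).
\bibitem{Lusztig} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem{LusztigZ} G. Lusztig, \emph{Study of a $\mathbf Z$-form of the coordinate ring of a reductive group}, J. Amer. Math. Soc. 22 (2009).
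\bibitem{Renner} L. Renner, \emph{Linear algebraic monoids}, Springer, 2005.
\bibitem{Richardson} R. W. Richardson, \emph{Orbits, invariants, and representations associated to involutions of reductive groups}, Invent. Math. 66 (1982).
\bibitem{Rittatore} A. Rittatore, \emph{Algebraic monoids and group embeddings}, Transform. Groups 3 (1998).
\bibitem{Solis} P. Solis, \emph{A wonderful embedding of the loop group}, arXiv:1208.1590.
\bibitem{Steinberg} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965).
\bibitem{Vinberg} E. B. Vinberg, \emph{On reductive algebraic semigroups}, Amer. Math. Soc. Transl. Ser. 2, 169 (1995).
\bibitem{Vust} T. Vust, \emph{Op\'eration de groupes r\'eductifs dans un type de c\^ones presque homog\`enes}, Bull. Soc. Math. France 102 (1974).
\end{thebibliography}
\end{document}
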